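\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks

\begin{document}

\title[Kernel functions and dipoles]{Kernel functions and dipole solutions for the parabolic $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-negative solutions of $u_t=\Delta_pu$, $p>2$, in a Lipschitz cylinder which vanish on the parabolic boundary except at one lateral point. Such kernel functions exist for every pole, and any two are comparable through the scaling group of the equation. We prove that they are unique up to scaling whenever the domain has a tangent plane, or a sufficiently wide tangent cone, at the pole. This gives a nonlinear version of Kemper's uniqueness theorem at every boundary point of a $C^1$ domain and at almost every boundary point of a Lipschitz domain. In a half-space or a wide cone the kernel function is self-similar, and we show that it describes the large time behavior of every non-negative solution with compactly supported data. No conservation law is used.
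\end{abstract}
\maketitle

\section{Introduction}

The boundary theory of the heat equation in a Lipschitz cylinder rests on three results: the Carleson estimate, the boundary Harnack principle, and the uniqueness of the kernel function at a boundary point \cite{Ke,FGS}. For the degenerate equation
\begin{equation}\label{eq}
 u_t-\Delta_pu=u_t-\nabla\cdot(|\nabla u|^{p-2}\nabla u)=0,\qquad p>2,
\end{equation}
the first was proved in \cite{AGS}. The second was proved in \cite{AKN}, in $C^{1,1}$ cylinders and after an intrinsic waiting time. Avelin \cite{A} then described the behavior on shorter time scales. Under an interior ball condition each boundary point has a threshold time. Before it the point is degenerate, and the solution decays at least like the distance to the power $p/(p-2)$. After it the point is non-degenerate, and the decay is at most linear. The present paper deals with the third result.

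\begin{definition}\label{def:kernel}
Let $\Omega\subset\R^n$, $n\ge2$, be a domain and $w\in\partial\Omega$. A \emph{kernel function with pole $w$} is a non-negative solution $K\not\equiv0$ of \eqref{eq} in $\Omega\times(0,\infty)$ which vanishes continuously at every point of the parabolic boundary other than $(w,0)$. If $\Omega$ is unbounded, we require the support of $K(\cdot,t)$ to stay bounded for bounded $t$.
\end{definition}

A pole $(w,t_0)$ with $t_0>0$ gives nothing new, since the solution then vanishes before $t_0$. Multiples of solutions are not solutions, and their role is taken by the rescalings
\begin{equation}\label{scaling}
 K_\lambda(x,t)=\lambda^{\frac1{p-2}}K(x,\lambda t),\qquad\lambda>0.
\end{equation}
The question is whether these exhaust the kernel functions with pole $w$. It is a short time question in the sense of \cite{A}. The support of $K(\cdot,t)$ shrinks to $w$ as $t\to0$, so a free boundary meets the lateral boundary on every scale. Even $K_2/K$ is unbounded, and the linear proof, which subtracts one kernel function from a multiple of another, cannot be started.

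Our main result (Theorem \ref{thm:domain}) is that the answer is yes if $\Omega$ is Lipschitz and has a tangent plane at $w$, or more generally a subcritical tangent cone. The word refers to the threshold in \cite[Section 8]{A}: positive $p$-harmonic functions must vanish at the boundary to an order less than $p/(p-2)$. In the cone itself the kernel function is a \emph{dipole} $t^{-\alpha}f(xt^{-\beta})$, and every non-negative solution with compactly supported data converges to one of its rescalings as $t\to\infty$ (Theorem \ref{thm:cone}). Existence, and a comparison theorem which replaces the boundary Harnack principle for kernel functions, hold in all Lipschitz domains. To our knowledge these results are new even in a half-space.

For the porous medium equation the corresponding theory is due to Dahlberg and Kenig \cite{DK} in smooth cylinders and to Hulshof and V\'azquez \cite{HV} in the half-space. There one can test the equation with harmonic functions and Green potentials. In particular $\int x_nu\dx$ is conserved in the half-space, and this fixes both the exponents and the limit of a given solution. For \eqref{eq} in $\R^n$ the mass plays the same role \cite{KV}. No such quantity is known for \eqref{eq} in a half-space. Dipoles with anomalous exponents have been obtained when the profile solves an ordinary differential equation, namely in one dimension \cite{BHV} and, for $p>n$, as radial limits of solutions in exterior domains \cite{IV}. For homogeneous uniformly parabolic equations in $\R^n$, self-similar solutions with anomalous exponents are treated in \cite{AT}. The elliptic counterpart of our problem is the Martin boundary problem studied by Lewis and Nystr\"om \cite{LN}; their boundary Harnack inequality was recently extended to uniform domains in \cite{Ha}.

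The main new tool is Lemma \ref{lem:low}. It says that the excess $(u-v)_+$ of one solution over another hardly moves as long as it is confined to the set where the solutions, or their gradients, are small. It treats the free boundary and the lateral boundary together, and needs no regularity of either. We use it twice. First it shows that solutions which are close at one time remain close forever, relative to their size. Secondly, suppose that a kernel function in a cone lies strictly between two rescaled dipoles, and that neither bound can be improved. Then the obstructions sit in such a set, and they cannot both keep up with the expanding support.

\subsection{Outline of paper}
Section \ref{sec:def} fixes notation and lists the known results that we use, and Section \ref{sec:prelim} contains the basic estimates. The main results are stated in Section \ref{sec:main}. Existence and comparison are proved in Section \ref{sec:comparison}, stability in Section \ref{sec:stability}, and uniqueness in Sections \ref{sec:cone} and \ref{sec:domain}. Section \ref{sec:open} says what is left open.

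\section{Definitions and notation}\label{sec:def}

Throughout, $n\ge2$, $p>2$ and
\[
 \gamma=\frac p{p-2}.
\]
We write $x=(x',x_n)$, $B_r=B_r(0)$, and $\|\cdot\|$ for the supremum norm in $x$. The letters $c,C,\nu$ denote positive constants which may change from line to line. Unless otherwise stated they depend only on $n$, $p$, the Lipschitz constant $M$, and the subcritical cone $\Gamma$ when one is present.

\subsection{Weak solutions}
Solutions, subsolutions and supersolutions are continuous and are understood in the usual weak sense \cite{DB}. Testing with functions of the solutions is justified by Steklov averages. We use the following standard facts.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{P1} The comparison principle holds, and the continuous Dirichlet problem is solvable in bounded Lipschitz cylinders \cite{KL}. Since constants may be added to solutions, $\|(u-v)_+(t)\|$ is non-increasing if $u$ and $v$ vanish on the lateral boundary.
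\item\label{P2} Bounded solutions which vanish on the lateral boundary of a Lipschitz cylinder satisfy uniform H\"older estimates up to that boundary. The gradient of a bounded solution satisfies interior H\"older estimates, and $|\nabla u|^{(p-2)/2}\nabla u\in L^2_{\rm loc}W^{1,2}_{\rm loc}$. See \cite[Chapters III, VIII, IX]{DB}.
\item\label{P3} A non-negative solution which vanishes on the lateral boundary becomes a subsolution when extended by zero. If a subsolution satisfies $0\le z\le m$ in $B_r(x)\times[0,T]$ and $z(\cdot,0)=0$, then $z(x,t)=0$ for $t\le\min\{T,cm^{2-p}r^p\}$. This follows by comparison with $c(T'-t)^{-1/(p-2)}|\cdot-x|^\gamma$, as in \cite[Section 6]{A}.
\item\label{P4} The difference $z=u-v$ of two solutions solves $z_t=\nabla\cdot(\mathsf A\nabla z)$, where $\mathsf A$ is symmetric and
\[
 c\,a|\xi|^2\le\mathsf A\xi\cdot\xi\le Ca|\xi|^2,\qquad a:=|\nabla u|^{p-2}+|\nabla v|^{p-2}.
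\]
\end{enumerate}

\subsection{Geometry}
For $M\ge1$ let $\G_M$ be the family of domains $\Omega=\{x_n>\varphi(x')\}$ with $\varphi(0)=0$ and $\operatorname{Lip}\varphi\le M$. It is invariant under dilations and compact under locally uniform convergence of $\varphi$. For $y\in\partial\Omega$ put
\begin{gather*}
 d(x)=x_n-\varphi(x'),\qquad A_r(y)=y+\tfrac r2e_n,\\
 D_r(y)=\{x:|x'-y'|<r,\ 0<d(x)<r\}.
\end{gather*}
We call $\partial D_r(y)\cap\partial\Omega$ the bottom of $D_r(y)$. Let $H,\tilde H$ be positive and $p$-harmonic in $D_r(y)$ and vanish continuously on the bottom. The Carleson estimate and the theorem of Lewis and Nystr\"om \cite{LN} state that, for $x,\tilde x\in D_{3r/4}(y)$,
\begin{equation}\label{LN}
 H(x)\le CH(A_r(y)),\qquad
 \Big|\log\frac{H(x)}{\tilde H(x)}-\log\frac{H(\tilde x)}{\tilde H(\tilde x)}\Big|\le C\Big(\frac{|x-\tilde x|}r\Big)^{\nu}.
\end{equation}
By boundary H\"older continuity and Harnack's inequality, for $H$ continuous on $\overline{D_r(y)}$,
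\begin{equation}\label{top}
 H\ge m\,(2d/r-1)_+\ \text{on }\partial D_r(y)\quad\Longrightarrow\quad H(A_r(y))\ge cm .
\end{equation}

A circular cone of half-aperture $\theta\in(0,\pi/2]$ carries a positive $p$-harmonic function which vanishes on its boundary and is homogeneous of some degree $q(\theta)>0$. The function $q$ is continuous and decreasing, and $q(\pi/2)=1$; see \cite{Kr,To}.

\begin{definition}
A \emph{Lipschitz cone} is, up to a rotation, a domain $\Gamma\in\G_M$ with $\varphi$ positively homogeneous of degree one. It is \emph{subcritical} if, for some $\theta$ with $q(\theta)<\gamma$, every point of $\partial\Gamma$ is the vertex of an open circular cone of half-aperture $\theta$ contained in $\Gamma$. A domain given near $0$ by $x_n>\varphi(x')$ has the \emph{tangent cone} $\{x_n>\varphi_0(x')\}$ at $0$ if $\varphi(rx')/r\to\varphi_0(x')$ as $r\to0$.
\end{definition}

Half-spaces, Lipschitz cones with convex complement, and circular cones with $q(\theta)<\gamma$ are subcritical. In a subcritical cone we fix $\theta'<\theta$ with $q:=q(\theta')<\gamma$. Then, for $H$ as in \eqref{LN},
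\begin{equation}\label{lower}
 H(x)\ge c\,(d(x)/r)^qH(A_r(y)),\qquad x\in D_{3r/4}(y).
\end{equation}
To see this, compare $H$ with the homogeneous solution in the cone of half-aperture $\theta'$ with vertex $(x',\varphi(x'))$, truncated at radius $cr$, and use Harnack's inequality. We also fix a positive $p$-harmonic function $h$ in $\Gamma$ which vanishes on $\partial\Gamma$. One is obtained as a limit of normalized solutions in $D_r(0)$, $r\to\infty$.

\subsection{The Dirichlet problem and logarithmic time}\label{ss:log}
By \ref{P3}, the support of a kernel function shrinks to the pole as $t\to0$. Suppose that two Lipschitz domains coincide near $w$. A kernel function in one of them is then, for small $t$, a solution in the other, and it can be continued there by solving the Dirichlet problem. This correspondence is bijective, and it respects order and the scaling \eqref{scaling}. So we may always assume that $\Omega\in\G_M$ and $w=0$.

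Let $\D(\Omega)$ be the class of continuous functions $u\ge0$, $u\not\equiv0$, on $\R^n\times(0,\infty)$ which solve \eqref{eq} in $\Omega\times(0,\infty)$, vanish for $x\notin\Omega$, and have bounded support on bounded time intervals. It contains the kernel functions, and the solutions of the Dirichlet problem with non-trivial initial data $0\le u_0\in C_c(\Omega)$. Capital letters $U,V$ denote solutions $u,v$ written in logarithmic time:
\[
 U(x,s)=e^{\frac s{p-2}}u(x,e^s),\qquad U_s-\Delta_pU=\frac U{p-2}.
\]
We use the same terminology for $U$ as for $u$. Note that $U$ is a supersolution of \eqref{eq} in the variables $(x,s)$. The symmetries of the equation become
\[
 U^b(x,s):=U(x,s+b),\qquad T_rU(x,s):=r^{-\gamma}U(rx,s),
\]
and the first is \eqref{scaling} with $\lambda=e^b$.

For $u\in\D(\Omega)$, $\lambda>1$ and $t\ge t_0>0$, comparison gives $u(x,t)\le\lambda^{1/(p-2)}u(x,t_0+\lambda(t-t_0))$. Letting $t_0\to0$ we obtain the estimate of B\'enilan and Crandall \cite{BC}:
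\begin{equation}\label{BC}
 U\text{ is non-decreasing in }s,\quad\text{that is,}\quad u_t\ge-\frac u{(p-2)t}.
\end{equation}
Finally we define the length scale of $U$ and the relative excess of $U$ over $V$ by
\[
 \rho(s)=\rho_U(s)=\|U(s)\|^{1/\gamma},\qquad E(U,V;s)=\frac{\|(U-V)_+(s)\|}{\|V(s)\|}.
\]
The function $\rho$ is positive, continuous and non-decreasing.

\section{Preliminary estimates: spreading and relaxation}\label{sec:prelim}

We begin with the well-known smoothing effect for differences.

\begin{lemma}\label{lem:diff}
Let $D$ be a bounded open set. Let $z_1$ be a subsolution and $z_2$ a supersolution in $D\times(0,T)$, both continuous on the closure, with $z_1\le z_2$ on $\partial D\times[0,T]$. Then $z=(z_1-z_2)_+$ satisfies
\begin{align}
 \|z(T)\|&\le C\big(T^{-n}\|z(0)\|_{L^2}^{2p}\big)^{\frac1{n(p-2)+2p}},\label{smooth}\\
 \|z(T)\|&\le C(\diam D)^\gamma\,T^{-\frac1{p-2}}.\label{univ}
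\end{align}
\end{lemma}

\begin{proof}
Testing with $(z-k)_+$ gives $\ddt\int(z-k)_+^2+c\int|\nabla(z-k)_+|^p\le0$ for $k>0$, and in the limit for $k=0$. Put $k_j=k(1-2^{-j})$, $T_j=T(1-2^{-j})/2$ and
\[
 Y_j=\sup_{T_j\le t\le T}\int(z-k_j)_+^2+\int_{T_j}^T\!\!\int|\nabla(z-k_j)_+|^p .
\]
Then $Y_0\le C\|z(0)\|_{L^2}^2$, and the parabolic Sobolev inequality gives
\[
 Y_{j+1}\le C^{j+1}T^{-1}k^{2-p(n+2)/n}\,Y_j^{1+p/n}.
\]
Hence $Y_j\to0$ if $k$ is the right-hand side of \eqref{smooth}. With $r=\diam D$, the case $k=0$ and Poincar\'e's inequality give $\|z(T/2)\|_{L^2}^2\le Cr^n(r^p/T)^{2/(p-2)}$. Now \eqref{univ} follows from \eqref{smooth} on $(T/2,T)$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $\Omega\in\G_M$ and $B_{\kappa r}(x_0)\subset\Omega\cap B_r$. Let $z\ge0$ be a supersolution in $\Omega\times(0,S)$, continuous on the closure, with $z\ge m$ on $B_{\kappa r}(x_0)\times[0,S]$. Then, with $\mu=\mu(n,p,M)$,
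\[
 z(x,S)\ge c(\kappa)\,m\,(d(x)/r)^\mu-Cr^\gamma S^{-\frac1{p-2}},\qquad x\in\Omega\cap B_r .
\]
\end{lemma}

\begin{proof}
Let $g$ be the $p$-capacitary potential of $F=\overline{B_{\kappa r/2}(x_0)}$ in $D=D_{4(M+1)r}(0)$. Harnack chains give $g\ge c(\kappa)(d/r)^\mu$ in $\Omega\cap B_r$. Apply \eqref{univ} to $mg$ and $z$ in $D\setminus F$.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $\Omega\in\G_M$, $U\in\D(\Omega)$ and $s\in\R$. Let $\rho=\rho(s)$, and let $x_0$ be a maximum point of $U(\cdot,s)$.
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item $U(\cdot,s)\ge\rho^\gamma/2$ on $B_{c\rho}(x_0)$.
\item For $R\ge1$ there is $S_R=S_R(n,p,M)>0$ such that $U(\cdot,s+S_R)\ge c(R\rho)^\gamma$ on $B_{R\rho}(x_0+2(M+1)R\rho\,e_n)$, with $c$ independent of $R$.
\item $ce^{\nu b}\rho(s)\le\rho(s+b)\le e^{b/p}\rho(s)$ for $b\ge0$.
\item There is $C_0=C_0(n,p,M)>1$ such that, for all $s'<s$, the set $\supp U(s)$ lies within distance $(C_0-1)\rho(s)$ of $\supp U(s')$.
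\end{enumerate}
\end{lemma}

\begin{proof}
By the symmetries we may assume $s=0$ and $\rho=1$. By \eqref{BC} and \ref{P1}, $u\le C$ for $t\ge1/2$, so (a) follows from \ref{P2}.

The cone $x_0+\{x_n>M|x'|\}$ lies in $\Omega$ and contains $B_{2R}(x_1)$, where $x_1=x_0+2(M+1)Re_n$. By (a), \eqref{BC} and Lemma \ref{lem:spread} in this cone, $u(\cdot,t_1)\ge m$ on $B_1(x_1)$, where $t_1>1$ and $m>0$ depend only on $n,p,M,R$. Take a Barenblatt solution with source at $(x_1,0)$, of so small mass that at time $t_1$ it is at most $m$ and supported in $B_1(x_1)$. It stays below $u$ until the time $T$ at which its support fills $B_{2R}(x_1)$. By scaling it is then at least $cR^\gamma T^{-1/(p-2)}$ on $B_R(x_1)$. This proves (b).

For a fixed large $R$, (b) gives $\rho(s+S_R)\ge2\rho(s)$, and hence the first inequality in (c). The second says that $\|u(t)\|$ is non-increasing. By \ref{P3}, the support advances by at most $C\rho(s-j)$ during $[s-j-1,s-j]$. Summing over $j\ge0$ with the help of (c) gives (d).
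\end{proof}

In particular $\rho$ maps $\R$ onto $(0,\infty)$. We call $U$ \emph{centered} at time $s$ if $\supp U(s)\subset\overline B_{C_0\rho(s)}$. By (d), a kernel function is centered at all times, and every $U\in\D(\Omega)$ is centered at all large times.

\begin{lemma}\label{lem:compact}
Let $\Omega_j\to\Omega$ in $\G_M$ and $\eps_j\to0$. Suppose that $U_j\in\D(\Omega_j)$, $\rho_{U_j}(0)=1$, and $\supp U_j(s)\subset\overline B_{\eps_j+C_0\rho_{U_j}(s)}$ for all $s$. Then a subsequence converges, uniformly on $\R^n\times[-S,S]$ for every $S$, to a kernel function $U$ in $\Omega$ with $\rho_U(0)=1$. The gradients converge locally uniformly in $\Omega\times\R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:scale}(c), the functions and their supports are uniformly bounded for $|s|\le S$, so \ref{P2} gives convergence to some $U\in\D(\Omega)$. Its support at time $s\le0$ lies in $B_{Ce^{\nu s}}$.
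\end{proof}

The next three lemmas show that near the boundary of a subcritical cone a solution behaves like a $p$-harmonic function. The iteration in the first proof is similar to the one used for elliptic equations with a right-hand side in \cite{AKS}.

\begin{lemma}\label{lem:relax}
Let $\Gamma$ be a subcritical cone and $\eps\in(0,1)$. There is $T_\eps$ with the following property. Let $y\in\partial\Gamma$, let $H\in C(\overline{D_r(y)})$ be positive and $p$-harmonic in $D_r(y)$ and zero on the bottom, and let
\[
 T\ge T_\eps\,H(A_r(y))^{2-p}r^p .
\]
Let $z\ge0$ be continuous on $\overline{D_r(y)}\times[0,T]$. If $z$ is a supersolution with $z\ge H$ on $\partial D_r(y)\times[0,T]$, then $z(\cdot,T)\ge(1-\eps)H$ in $D_{r/2}(y)$. If $z$ is a subsolution with $z\le H$ on $\partial D_r(y)\times[0,T]$, then $z(\cdot,T)\le(1+\eps)H$ in $D_{r/2}(y)$.
\end{lemma}

\begin{proof}
Scale so that $r=H(A_r(y))=1$. Where $d\ge1/8$ the claims follow from \eqref{univ} and \eqref{lower}. Fix $x\in D_{1/2}(y)$ with $d(x)<1/8$, let $\hat x=(x',\varphi(x'))$, and for a small $\delta>0$ put
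\[
 r_k=2^{-k-2},\quad D^k=D_{r_k}(\hat x),\quad m_k=H(A_{r_k}(\hat x))\ge cr_k^q,\quad\delta_k=\delta r_k^{(\gamma-q)/2}.
\]
We construct $\lambda_k\in[1/2,2]$ and times $T_k$ such that, in the two cases respectively,
\begin{equation}\label{ind}
 z\ge\lambda_kH-\delta_km_k,\qquad z\le\lambda_kH+\delta_km_k\qquad\text{on }\overline{D^k}\times[T_k,T].
\end{equation}
For $k=0$ this holds with $\lambda_0=1$ and $T_0=C\delta^{2-p}$, by \eqref{univ}.

Assume \eqref{ind}. In the first case let $g$ be $p$-harmonic in $D^k$ with boundary values $(\lambda_kH-\delta_km_k)_+$. In the second use the boundary values $\lambda_kH+\delta_km_k\chi$. Here $0\le\chi\le1$ is continuous, equals $1$ off the bottom of $D^k$, and vanishes on the bottom of $D_{9r_k/10}(\hat x)$. In both cases $|g-\lambda_kH|\le\delta_km_k$.

Let $0<\vartheta<1/10$. By \eqref{lower}, $|g/H-\lambda_k|\le C\delta_k\vartheta^{-q}$ at the points of $D^{k+1}$ with $d\ge\vartheta r_k$. By \eqref{LN}, the same holds in all of $D^{k+1}$ with an additional error $C\vartheta^\nu$. Taking $\vartheta=\delta_k^{1/(2q)}$ we get $|g/H-\lambda_k|\le C\delta_k^\nu$ in $D^{k+1}$. Now $z\ge g$, respectively $z\le g$, on $\partial D^k\times[T_k,T]$. So \eqref{univ} gives \eqref{ind} for $k+1$, with
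\[
 |\lambda_{k+1}-\lambda_k|\le C\delta_k^\nu,\qquad
 T_{k+1}-T_k=Cr_k^p(\delta_{k+1}m_{k+1})^{2-p}\le C\delta^{2-p}r_k^{(p-2)(\gamma-q)/2}.
\]
Both series converge, so $|\lambda_k-1|\le C\delta^\nu$ and $T_k\le C\delta^{2-p}$ for all $k$. Choose $k$ with $r_k/4\le d(x)<r_k/2$. Then $H(x)\ge cm_k$, and \eqref{ind} proves the lemma if $\delta$ is small.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $\Omega\in\G_M$ contain a subcritical cone $\Gamma$ with vertex $0$, and let $U\in\D(\Omega)$ be centered at time $s_0$. There is $S_*=S_*(n,p,M,\Gamma)$ such that, for $s\ge s_0$ and $\rho=\rho(s)$,
\[
 U(x,s+S_*)\ge c\rho^\gamma\frac{h(x)}{h(A_\rho(0))}\ge c\rho^{\gamma-q}d(x)^q,\qquad x\in D_{\rho/2}(0).
\]
Here $h$, $d$, $A_\rho$ and $D_{\rho/2}$ refer to $\Gamma$.
\end{lemma}

\begin{proof}
The support of $U(s)$ lies in $B_{2C_0\rho}$. By Lemmas \ref{lem:scale}(a) and \ref{lem:spread}, we have $U\ge c\rho^\gamma(2d/\rho-1)_+$ on $\partial D_\rho(0)$ from time $s+C$ on. Let $H$ be the $p$-harmonic function with these boundary values. By \eqref{top} and Lemma \ref{lem:relax}, applied to the supersolution $U$, we get $U\ge H/2$ in $D_{\rho/2}(0)$ after a further bounded time. Now use \eqref{LN} and \eqref{lower}.
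\end{proof}

\begin{lemma}\label{lem:ratio}
Let $\Gamma$ be a subcritical cone and $\eps>0$. There is $\sigma>0$ such that every kernel function $U$ in $\Gamma$ satisfies
\[
 \frac{U(x,s)}{h(x)}\le e^\eps\,\frac{U(y,s+\eps)}{h(y)},\qquad s\in\R,\quad x,y\in\Gamma\cap B_{\sigma\rho(s)}.
\]
\end{lemma}

\begin{proof}
Assume $s=0$ and $\rho(0)=1$, and let $\eps'\in(0,\eps)$ be small. Let $H$ be $p$-harmonic in $D_r(0)$ with boundary values $U(\cdot,0)$. For small $r$, Lemma \ref{lem:growth} and \eqref{top} give $H(A_r(0))\ge cr^q$. Since $q<\gamma$, we can fix $r$ with $T_{\eps'}H(A_r(0))^{2-p}r^p\le\eps'$. By \eqref{BC}, on $\partial D_r(0)$ we have $U\ge H$ for $s\ge0$, and $u\le(1-\eps')^{-1/(p-2)}H$ for $1-\eps'\le t\le1$. Lemma \ref{lem:relax} gives
\[
 U(\cdot,\eps)\ge(1-\eps')H,\qquad U(\cdot,0)\le(1+C\eps')H\qquad\text{in }D_{r/2}(0).
\]
By \eqref{LN}, the oscillation of $\log(H/h)$ in $\Gamma\cap B_\sigma$ is at most $\eps'$ if $\sigma$ is small.
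\end{proof}

\section{Main results}\label{sec:main}

In this section a Lipschitz domain is either bounded or the region above a Lipschitz graph. The first two theorems place no restriction on the Lipschitz constant.

\begin{theorem}[Existence and comparison]\label{thm:comparison}
Let $\Omega$ be a Lipschitz domain with constant $M$, and let $w\in\partial\Omega$. There is a kernel function $K$ with pole $w$. If $\tilde K$ is another one, then for some $\lambda>0$
\[
 K_\lambda\le\tilde K\le K_{C\lambda}\quad\text{in }\Omega\times(0,\infty),\qquad C=C(n,p,M).
\]
\end{theorem}

\begin{theorem}[Dipoles]\label{thm:dipole}
Every Lipschitz cone $\Gamma$ has a kernel function with pole $0$ of the form
\begin{equation}\label{dipole}
 K^\Gamma(x,t)=t^{-\alpha}f(xt^{-\beta}),\qquad(p-2)\alpha+p\beta=1,
\end{equation}
where $f$ is continuous and compactly supported, $\max f=1$, and
\[
 0<\beta<\frac1{n(p-2)+p}.
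\]
For every $u\in\D(\Gamma)$ and large $t$, the quantities $t^\alpha\|u(t)\|$ and $t^{-\beta}\diam\supp u(t)$ lie between positive constants depending on $u$. In particular $\alpha$ and $\beta$ are determined by $\Gamma$ and $p$.
\end{theorem}

\subsection{Classifying kernel functions}
The next two theorems are the main results of the paper.

\begin{theorem}[Uniqueness and large time behavior in cones]\label{thm:cone}
Let $\Gamma$ be a subcritical cone, for instance a half-space. The kernel functions with pole $0$ are exactly the dipoles $K^\Gamma_\lambda$, $\lambda>0$. For every $u\in\D(\Gamma)$ there is $\lambda>0$ such that
\[
 \lim_{t\to\infty}t^\alpha\|u(t)-K^\Gamma_\lambda(t)\|=0 .
\]
\end{theorem}

\begin{theorem}[Uniqueness of the kernel function]\label{thm:domain}
Let $\Omega$ be a Lipschitz domain with a subcritical tangent cone $\Gamma$ at $w\in\partial\Omega$, and let $K$ be a kernel function with pole $w$. Then every kernel function with pole $w$ equals $K_\lambda$ for exactly one $\lambda>0$. Moreover, with $\alpha,f$ as in \eqref{dipole} and $r(t)=(t\|K(t)\|^{p-2})^{1/p}$, we have as $t\to0$
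\[
 \|K(t)\|=t^{-\alpha+o(1)},\qquad\frac{K(w+r(t)x,t)}{\|K(t)\|}\to f(x)\quad\text{uniformly in }x .
\]
\end{theorem}

Half-spaces are subcritical for every $p>2$. Together with Rademacher's theorem this gives the following.

\begin{corollary}
The kernel function is unique up to the scaling \eqref{scaling} at every boundary point of a $C^1$ domain, and at almost every boundary point, with respect to surface measure, of any Lipschitz domain.
\end{corollary}

\subsection{Consequences for the threshold time}
The exponent $\beta$ also governs how fast the non-degenerate points of \cite{A} spread along the boundary.

\begin{corollary}
Let $\Gamma=\{x_n>0\}$ and $u\in\D(\Gamma)$. There is $C=C(u)$ such that the following holds for $y\in\partial\Gamma$ with $|y|\ge C$. If $t\le C^{-1}|y|^{1/\beta}$, then $u(\cdot,t)$ vanishes near $y$. If $t\ge C|y|^{1/\beta}$, then $\liminf_{\Gamma\ni x\to y}u(x,t)/x_n>0$.
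\end{corollary}

\begin{proof}
For large $s$, $U$ is centered and $\rho(s)$ is comparable to $e^{\beta s}$, by Theorem \ref{thm:dipole}. This and \eqref{BC} give the first claim. The second is Lemma \ref{lem:growth} with $h=x_n$.
\end{proof}

\section{Comparison by translation: Proof of Theorems \ref{thm:comparison} and \ref{thm:dipole}}\label{sec:comparison}

\begin{lemma}\label{lem:shift}
Let $\Omega\in\G_M$, and let $U,V\in\D(\Omega)$ be centered at time $s_0$, with $\rho_U(s_0)=\rho_V(s_0)=r$. There are $b_0=b_0(n,p,M)>0$ and $y\in B_{Cr}$ such that $U(x,s)\le V(x+y,s+b_0)$ for all $x$ and all $s\ge s_0$.
\end{lemma}

\begin{proof}
Assume $r=1$. Apply Lemma \ref{lem:scale}(b) to $V$, with $R>C_0$ so large that $cR^\gamma\ge1$, and put $y=x_0+2(M+1)Re_n$ and $b_0=S_R$. Since $|x_0|\le R$, we have $y_n\ge M|y'|$, so $\Omega+y\subset\Omega$. Hence $V^{b_0}(\cdot+y,\cdot)$ is a non-negative solution in $\Omega$. At time $s_0$ it is at least $1$ on the support of $U$, while $U\le1$. The comparison principle concludes the proof.
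\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Let $\Omega\in\G_M$ and $w=0$. Solve the Dirichlet problem with non-trivial, non-negative initial data in $C_c(\Omega\cap B_{1/j})$, and rescale by \eqref{scaling} so that $\rho(0)=1$. By \ref{P3} and Lemma \ref{lem:scale}(d), Lemma \ref{lem:compact} applies to these solutions and produces a kernel function.

Let $U,V$ be kernel functions. Given $s_0<0$, choose $b$ with $\rho_V(s_0+b)=\rho_U(s_0)$. By Lemma \ref{lem:shift},
\[
 U(x,s)\le V(x+y,s+b+b_0),\qquad V(x,s+b)\le U(x+\tilde y,s+b_0)
\]
for $s\ge s_0$, where $|y|,|\tilde y|\le C\rho_U(s_0)$. Taking suprema at $s=0$ we get $\rho_U(0)\le\rho_V(b+b_0)$ and $\rho_V(b)\le\rho_U(b_0)$. So $b$ stays bounded as $s_0\to-\infty$, while $y,\tilde y\to0$. In the limit along a subsequence, $V^{b-b_0}\le U\le V^{b+b_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dipole}]
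Let $U$ be a kernel function in $\Gamma$. Each $T_rU$ is also one, so there is $b(r)$ with
\[
 U^{b(r)-b_0}\le T_rU\le U^{b(r)+b_0}.
\]
An inequality $U^b\le U^{b'}$ forces $b\le b'$, because $\rho_U$ is unbounded. It follows that $|b(rr')-b(r)-b(r')|\le3b_0$. Moreover
\[
 \rho_U(b(r)-b_0)\le\rho_U(0)/r\le\rho_U(b(r)+b_0),
\]
so $b$ is locally bounded and tends to $-\infty$ as $r\to\infty$. The limit $\lim_j2^{-j}b(r^{2^j})$ exists, lies within $3b_0$ of $b(r)$, and is a locally bounded additive function of $\log r$. Hence $|b(r)+\beta^{-1}\log r|\le3b_0$ for some $\beta>0$. The group
\begin{equation}\label{Phi}
 \Phi_bU(x,s):=e^{-\gamma\beta b}U(e^{\beta b}x,s+b),\qquad b\in\R,
\end{equation}
therefore satisfies $\Phi_bU\le U^{4b_0}$ for all $b$.

By \ref{P2}, the function $F=\sup_b\Phi_bU$ is continuous. Let $V_j$ solve the Dirichlet problem for $s\ge-j$ with initial data $F(\cdot,-j)$. Comparison with each $\Phi_bU$ and with $U^{4b_0}$ gives $F\le V_j\le U^{4b_0}$, and hence also $V_j\le V_{j+1}$. The limit $V$ is a kernel function, and by construction it is the smallest one above all the $\Phi_bU$. So $\Phi_bV=V$ for all $b$. After a shift in $s$, this is \eqref{dipole} with $\max f=1$.

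By \ref{P3}, the mass $t^{n\beta-\alpha}\int f$ of $K^\Gamma$ is non-increasing. If it were constant, the non-negative measure $\Delta_pK^\Gamma-\partial_tK^\Gamma$ would vanish, and $K^\Gamma$ would be a solution in $\R^n\times(0,\infty)$. Lemma \ref{lem:spread}, applied in $\Gamma-e_n$, would then make it positive at the origin. Thus $\alpha>n\beta$, which is the upper bound for $\beta$.

Finally, let $U\in\D(\Gamma)$ be arbitrary. Apply Lemma \ref{lem:shift}, in both directions, to $U$ and a suitable $V^b$ at a large time. It shows that $\rho_U(s)$ is comparable to $e^{\beta s}$ for large $s$. By Lemma \ref{lem:scale}(a) and (d), so is $\diam\supp U(s)$.
\end{proof}

\section{Stability of the scaling parameter}\label{sec:stability}

The following is an exponentially weighted $L^2$ estimate in the manner of Gaffney and Davies \cite{Ga,Da}. Its point is that the weight may be arbitrarily steep when $\eta$ is small, at no cost in the constant $C$. We do not assume that $a$ is bounded.

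\begin{lemma}\label{lem:low}
Let $u,v\ge0$ be solutions in $\Omega\times(t_1,t_2)$, continuous on the closure, which vanish on $\partial\Omega$ and for large $|x|$. Let $z=(u-v)_+$, and let $a$ be as in \ref{P4}. Suppose that, for some $N\ge1$ and $0<\eta\le N$,
\[
 u_t\ge-Nu,\qquad v_t\ge-Nv,
\]
and that
\begin{equation}\label{confined}
 u\le N\quad\text{and}\quad\min\{u,a\}\le\eta\qquad\text{on }\{z>0\}.
\end{equation}
There are $c_0,C$, depending only on $p$ and $N$, such that if $\psi(x,t)$ is locally Lipschitz, $|\nabla\psi|\le L$ and $\eta L^{2\gamma}\le c_0$, then
\[
 \ddt\int z^2e^{2\psi}\dx\le\int(C+2\psi_t)\,z^2e^{2\psi}\dx
\]
in the sense of distributions.
\end{lemma}

\begin{proof}
Let $k>0$ and $\zeta=(z-k)_+e^\psi$, which has compact support in $\Omega$. Test the equation in \ref{P4} with $\zeta e^\psi$. Since $\mathsf A$ is symmetric,
\begin{align*}
 \frac12\ddt\int\zeta^2-\int\psi_t\zeta^2
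 &=-\int\mathsf A(\nabla\zeta-\zeta\nabla\psi)\cdot(\nabla\zeta+\zeta\nabla\psi)\\
 &\le-c\int a|\nabla\zeta|^2+C\int L^2a\,\zeta^2 .
\end{align*}
We have $L^2a\le2+L^{2\gamma}(|\nabla u|^p+|\nabla v|^p)$. At each time $-\Delta_pu\le Nu$ in $\Omega$, and testing this with $\min\{u,\eta\}\zeta^2$ gives
\[
 \int_{\{u\le\eta\}}|\nabla u|^p\zeta^2\le2\eta\int|\nabla u|^{p-1}\zeta|\nabla\zeta|+N^2\eta\int\zeta^2 .
\]
On $\{u>\eta,\ \zeta>0\}$ we have $a\le\eta$, so $|\nabla u|^p\le\eta^\gamma\le C\eta$. By Young's inequality we obtain
\[
 \int|\nabla u|^p\zeta^2\le C\eta\int\big(a|\nabla\zeta|^2+\zeta^2\big).
\]
The same estimate holds for $v$, since $v<u$ on $\{\zeta>0\}$. If $c_0$ is small, the gradient terms are absorbed. Let $k\to0$.
\end{proof}

Solutions in $\D(\Omega)$ decay in time, so the contraction property \ref{P1} does not keep relative errors small. The next proposition does. It replaces the missing conservation law.

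\begin{proposition}\label{prop:stable}
Let $\Omega\in\G_M$ contain a subcritical cone $\Gamma$ with vertex $0$. For each $\eps>0$ there is $\delta=\delta(\eps,n,p,M,\Gamma)>0$ with the following property. If $U,V\in\D(\Omega)$ are centered at time $s_0$ and $E(U,V;s_0)\le\delta$, then
\[
 E(U,V^\eps;s)\le Ce^{-\nu(s-s_0)}\qquad\text{for all }s\ge s_0 .
\]
\end{proposition}

\begin{proof}
Assume $s_0=0$, $\rho_V(0)=1$, $\eps\le1/2$ and $\delta\le1$. Then $\supp u(1)\subset B_{2C_0}$. Let $t_k=2^k$.

\emph{Step 1: raising $v$.} Put $v_0=v$ and, with a constant $C_1\ge1$ fixed below, define
\begin{gather*}
 e_k=t_k^{\frac1{p-2}}\|(u-v_k)_+(t_k)\|,\qquad\eps_k=C_1e_k,\\
 v_{k+1}(x,t)=(1+\eps_k)^{\frac1{p-2}}\,v_k\big(x,t_k+(1+\eps_k)(t-t_k)\big),\qquad t\ge t_k .
\end{gather*}
Each $v_k$ is a solution, of the form
\begin{equation}\label{vk}
 v_k(x,t)=(t-\omega_k)^{-\frac1{p-2}}\,V\big(x,\log(\lambda_k(t-\omega_k))\big),
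\end{equation}
where $\lambda_0=1$, $\omega_0=0$ and
\[
 \lambda_{k+1}=(1+\eps_k)\lambda_k,\qquad\omega_{k+1}=\omega_k+\frac{\eps_k}{1+\eps_k}(t_k-\omega_k).
\]
We prove by induction that, if $\delta$ is small,
\begin{equation}\label{sum}
 \eps_0+\dots+\eps_k\le\eps .
\end{equation}
This is clear for $k=0$, as $e_0\le\delta$. Assume it for some $k$; what follows then applies also to all smaller indices.

We have $\omega_{k+1}\le\sum_{j\le k}\eps_jt_j\le t_k/2$ and $\omega_{k+1}-\omega_k\ge\eps_kt_k/3$. For $t\ge t_k$ we have $\lambda_{k+1}(t-\omega_{k+1})\ge\lambda_k(t-\omega_k)$. So \eqref{BC} and \eqref{vk} give
\[
 v_{k+1}\ge\Big(\frac{t-\omega_k}{t-\omega_{k+1}}\Big)^{\frac1{p-2}}v_k\ge v_k\ge v\qquad\text{for }t\ge t_k .
\]
In particular $v_{k+1}\ge(1+c_1\eps_k)v_k$ on $[t_k,t_{k+1}]$, with $c_1=c_1(p)\in(0,1]$. We take $C_1=1/c_1$. By \ref{P1}, $u\le v_k+e_kt_k^{-1/(p-2)}$ for $t\ge t_k$. Hence, with $z_k=(u-v_{k+1})_+$,
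\begin{equation}\label{lowlevel}
 v\le v_k\le t_k^{-\frac1{p-2}},\quad u\le2t_k^{-\frac1{p-2}}\qquad\text{on }\{z_k>0\}\cap\{t_k\le t\le t_{k+1}\}.
\end{equation}

\emph{Step 2: the excess stays near the pole.} Rescale $u$ and $v_{k+1}$ by \eqref{scaling} with $\lambda=t_k$. By \eqref{BC}, \eqref{lowlevel} and $\omega_{k+1}\le t_k/2$, Lemma \ref{lem:low} applies on $1\le t\le2$, with $N=N(p)$, $\eta=2$ and $\psi=L|x|$ for a small $L=L(p)$. Also $z_k(t_k)\le z_{k-1}(t_k)$. Therefore the functions $Z_k=t_k^{1/(p-2)}z_k(\cdot,t_k)$ satisfy
\begin{equation}\label{weighted}
 \int Z_k^2\,e^{2L|x|}\dx\le C_2^{k+1}\delta^2 .
\end{equation}
With $r=C_3(k+1)$ and $C_3$ large, the integral of $Z_k^2$ outside $B_r$ is thus at most $2^{-k}$.

\emph{Step 3: near the pole there is little room.} By \eqref{lowlevel}, $Z_k\le2$, and $Z_k$ vanishes unless $x\in\Omega$ and $V(x,\log t_k)\le1$. Let $k$ be large. Since $\rho_V(s)\ge ce^{\nu s}$, Lemma \ref{lem:growth} shows that from time $\log t_k-1$ on we have $V\ge c\,2^{\nu k}$ on a ball of radius $cr$ in $\Gamma\cap B_r$. Lemma \ref{lem:spread} in $\Omega$, with $S=1$, gives
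\[
 V(x,\log t_k)\ge c\,2^{\nu k}(d(x)/r)^\mu-Cr^\gamma,\qquad x\in\Omega\cap B_r .
\]
As $r$ grows only linearly in $k$, it follows that $|\{Z_k>0\}\cap B_r|\le C2^{-\nu k}$. For bounded $k$ this is trivial. Together with Step 2 we obtain $\int Z_k^2\le C\min\{C_2^k\delta^2,2^{-\nu k}\}$, and then \eqref{smooth} gives
\begin{equation}\label{ek}
 e_{k+1}\le C\min\{C_2^k\delta^2,2^{-\nu k}\}^{\frac p{n(p-2)+2p}} .
\end{equation}
The sum of the right-hand sides over all $k\ge0$ tends to zero with $\delta$. So \eqref{sum} holds for $k+1$ if $\delta$ is small, independently of $k$.

\emph{Step 4: conclusion.} By \eqref{sum} and \eqref{ek}, $\lambda_k\le e^\eps$ and $e_k+\omega_k/t_k\le C2^{-\nu k}$. For $e^s\in[t_k,t_{k+1}]$ we get from \eqref{vk} and \eqref{BC}
\[
 U(x,s)\le(1-\omega_k/t_k)^{-\frac1{p-2}}V(x,s+\eps)+Ce_k .
\]
Since $\|V(s+\eps)\|\ge1$, the proposition follows.
\end{proof}

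\section{Uniqueness in cones: Proof of Theorem \ref{thm:cone}}\label{sec:cone}

In this section $\Gamma$ is subcritical, $v=K^\Gamma$, and $\Phi_b$ is the group \eqref{Phi}. Thus $\rho_V(s)=e^{\beta s}$, and every time shift of $V$ is fixed by the group.

We need a strong comparison principle which is not stopped by the critical set. As in the elliptic work of Damascelli and Sciunzi \cite{DS}, it comes from the integrability of $|\nabla v|^{2-p}$.

\begin{lemma}\label{lem:strong}
Let $U\not\equiv V^b$ be a kernel function in $\Gamma$ with $U\le V^b$ or $U\ge V^b$. Then $\nabla U=\nabla V^b=0$ at every point where $U=V^b>0$.
\end{lemma}

\begin{proof}
We may assume $b=0$. The set $P_t=\{v(\cdot,t)>0\}$ contains some $D_r(0)$, by Lemma \ref{lem:growth}. By \eqref{BC} and self-similarity, $x\in P_t$ implies $\kappa x\in P_t$ for $0<\kappa<1$. So $P_t$ is connected.

The function $v_t=-(\alpha v+\beta x\cdot\nabla v)/t$ is continuous in $\{v>0\}$, and it is non-zero at critical points because $\alpha>0$. With $F=|\nabla v|^{(p-2)/2}\nabla v$, the equation and the chain rule give $|v_t|\le C|\nabla v|^{(p-2)/2}|\nabla F|$ almost everywhere. Hence $|\nabla v|^{2-p}$ is bounded by a multiple of $|\nabla F|^2$ near each critical point, and by \ref{P2}
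\begin{equation}\label{integrable}
 |\nabla v|^{2-p}\in L^1_{\rm loc}(\{v>0\}).
\end{equation}

The function $z=|u-v|$ solves the linear equation in \ref{P4}. Let $\xi\in C_c^\infty(\Gamma)$, $0<k<1/2$, $l=\log(1/k)$ and $\chi_k=l^{-1}\log(1+z/k)$. As $k\to0$, $\chi_k$ converges pointwise and locally boundedly to the indicator function $\chi$ of $\{z>0\}$. Testing with $\xi^2/(z+k)$, as in \cite{Mo}, gives for $0<t_1<t_2$
\[
 \int\xi^2\chi_k\dx\,\Big|_{t_1}^{t_2}\ge\frac l2\int_{t_1}^{t_2}\!\!\int\xi^2\mathsf A\nabla\chi_k\cdot\nabla\chi_k-\frac2l\int_{t_1}^{t_2}\!\!\int\mathsf A\nabla\xi\cdot\nabla\xi .
\]
This has two consequences. First, $\int\xi^2\chi\dx$ is non-decreasing in $t$. Secondly, $\iint\xi^2|\nabla v|^{p-2}|\nabla\chi_k|^2\to0$. By \eqref{integrable} and the Cauchy--Schwarz inequality, $\nabla\chi_k\to0$ in $L^1_{\rm loc}(\{v>0\})$. So for almost every $t$ the function $\chi(\cdot,t)$ is almost everywhere constant on $P_t$.

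Suppose that this constant is $0$ for some $t$. By the first consequence, $z$ vanishes on $P_t$ at all earlier times. For small times $u$ and $v$ vanish outside $P_t$, so $u\equiv v$, which is excluded. Thus $z>0$ almost everywhere in $\{v>0\}$. Near a point where $\nabla v\ne0$ the linear equation is uniformly parabolic, and Moser's Harnack inequality \cite{Mo} shows that $z>0$ there. Finally, $\nabla u=\nabla v$ at a point of contact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Let $U$ be a kernel function. By Theorem \ref{thm:comparison} there are a largest $b^-$ and a smallest $b^+$ with $V^{b^-}\le U\le V^{b^+}$. Suppose that $b^-<b^+$. After shifting $U$ we may write $b^-=0$ and $b^+=10\ell$. Constants may now depend on $\ell$. For $0<\tau\le\ell$ put
\[
 W^+_\tau=(U-V^{10\ell-\tau})_+,\qquad W^-_\tau=(V^\tau-U)_+ .
\]
Both functions are non-decreasing in $\tau$.

\emph{Step 1: neither excess is negligible.} For every $\tau\in(0,\ell]$,
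\begin{equation}\label{persist}
 \liminf_{s\to-\infty}e^{-\gamma\beta s}\|W^\pm_\tau(s)\|>0 .
\end{equation}
Otherwise Proposition \ref{prop:stable}, with $\eps=\tau/2$, applies along a sequence $s_0\to-\infty$. It gives $U\le V^{10\ell-\tau/2}$ or $V^\tau\le U^{\tau/2}$, contrary to the choice of $b^\pm$.

\emph{Step 2: both are confined.} Consider the two pairs
\begin{equation}\label{pairs}
 (\Phi_{s_0}U,\ V^{10\ell-\tau})\qquad\text{and}\qquad(V^\tau,\ \Phi_{s_0}U),
\end{equation}
written in the variable $t$, for $1\le t\le e$. All these functions lie between $V$ and $V^{10\ell}$. Fix $N$ which bounds them for such $t$ and exceeds $1$ and $1/(p-2)$. We claim that for each $\eta>0$ there are $\tau\in(0,\ell]$ and $s_1$ such that both pairs satisfy \eqref{confined} for all $s_0\le s_1$.

If not, the condition fails along sequences $\tau_j\to0$ and $s_j\to-\infty$. By Lemma \ref{lem:compact}, a subsequence of $\Phi_{s_j}U$ converges to a kernel function $U_\infty$ with $V\le U_\infty\le V^{10\ell}$. By \eqref{persist} with $\tau=\ell$, it is neither $V$ nor $V^{10\ell}$. The points where \eqref{confined} fails accumulate at a point where $U_\infty$ is positive and equal to $V$ or $V^{10\ell}$, and where the two gradients do not both vanish. This contradicts Lemma \ref{lem:strong}.

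\emph{Step 3: they cannot both stay at the vertex.} We claim that there are $\sigma,S>0$ such that every interval $[s_0,s_0+S]$ contains an interval of length $\ell$ throughout which one of the two functions $W^\pm_\ell$ vanishes for $|x|<\sigma e^{\beta s}$.

Let $\kappa=\beta(\gamma-q)$ and $\eps=\min\{\ell/2,\kappa\ell/4\}$. Choose $\sigma$ so small that Lemma \ref{lem:ratio} holds for this $\eps$ with $\sigma e^{\beta\ell}$ in place of $\sigma$. Put $x_*=\frac12\sigma e^{\beta s_0}e_n$ and
\[
 F(s)=\frac{U(x_*,s)}{h(x_*)},\qquad G(s)=\frac{V(x_*,s)}{h(x_*)} .
\]
For small $\sigma$, Lemma \ref{lem:growth} gives $V(x_*,s)\ge c\sigma^qe^{\gamma\beta s_0}e^{\kappa(s-s_0)}$ for $s\ge s_0$. On the other hand $V(x_*,s_0+5\ell)\le Ce^{\gamma\beta s_0}$. So there is $J$, independent of $s_0$, such that
\begin{equation}\label{window}
 G(s_*+8\ell)\ge e^{\kappa\ell}G(s_*+5\ell)
\end{equation}
for one of the times $s_*=s_0+3\ell j$, $0\le j<J$. Let $S=3\ell J$. If the claim fails, there are points with
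\begin{align*}
 W^+_\ell(x,s)&>0,&s&\in[s_*,s_*+\ell],&|x|&<\sigma e^{\beta s},\\
 W^-_\ell(\tilde x,\tilde s)&>0,&\tilde s&\in[s_*+2\ell,s_*+3\ell],&|\tilde x|&<\sigma e^{\beta\tilde s}.
\end{align*}
Lemma \ref{lem:ratio}, applied to $U$ and $V$, and \eqref{BC} give
\begin{gather*}
 e^\eps F(s+\eps)\ge\frac{U(x,s)}{h(x)}>\frac{V(x,s+9\ell)}{h(x)}\ge e^{-\eps}G(s_*+8\ell),\\
 e^{-\eps}F(\tilde s-\eps)\le\frac{U(\tilde x,\tilde s)}{h(\tilde x)}<\frac{V(\tilde x,\tilde s+\ell)}{h(\tilde x)}\le e^\eps G(s_*+5\ell).
\end{gather*}
Since $s+\eps\le\tilde s-\eps$ and $F$ is non-decreasing, we get $G(s_*+8\ell)<e^{4\eps}G(s_*+5\ell)$. This contradicts \eqref{window}.

\emph{Step 4: the product of the two excesses decays.} For $\Lambda\ge1$ let
\[
 \psi=\Lambda\log(\sigma+e^{-\beta s}|x|),\qquad I^\pm(s)=e^{-(2\gamma+n)\beta s}\int(W^\pm_\tau)^2e^{2\psi}\dx .
\]
Then $\psi_s\le0$ everywhere, and $\psi_s\le-\Lambda\beta/2$ where $|x|\ge\sigma e^{\beta s}$. Replacing $U$ by $\Phi_{s_0}U$ replaces $I^\pm(s)$ by $I^\pm(s+s_0)$, and $|\nabla\psi|\le\Lambda/\sigma$ for $0\le s\le1$. Choose $\eta\le1$ with $\eta(\Lambda/\sigma)^{2\gamma}\le c_0$, and then $\tau$ and $s_1$ as in Step 2. Lemma \ref{lem:low}, applied to the pairs \eqref{pairs}, gives
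\[
 (I^\pm)'\le C_4I^\pm\qquad\text{for }s<s_1,
\]
where $C_4$ is independent of $\Lambda$, $\eta$ and $\tau$. On the intervals from Step 3, one of these two inequalities holds with $C_4-\Lambda\beta$ in place of $C_4$. Hence
\[
 I^+I^-(s_0+S)\le e^{2C_4S-\Lambda\beta\ell}\,I^+I^-(s_0),\qquad s_0+S<s_1 .
\]
Neither $\sigma$ nor $S$ depends on $\Lambda$, so we can fix $\Lambda$ such that the factor is at most $1/2$. However, $I^\pm$ are bounded above, because $W^\pm_\tau\le V^{10\ell}$. They are also bounded away from zero as $s\to-\infty$, by \eqref{persist} and the uniform H\"older continuity of $\Phi_sU(\cdot,0)$. This contradiction shows that $b^-=b^+$, that is, $U=V^{b^+}$.

\emph{Step 5: large time behavior.} Now let $U\in\D(\Gamma)$, and define $b(s)$ by $\rho_U(s)=e^{\beta(s+b(s))}$. By Lemmas \ref{lem:scale}(d) and \ref{lem:compact} and the uniqueness just proved, $(T_{\rho_U(s)}U)^s\to V$ as $s\to\infty$. In other words,
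\begin{equation}\label{close}
 \|U(s)-V^{b(s)}(s)\|=o(\|U(s)\|).
\end{equation}
Given $\eps>0$, Proposition \ref{prop:stable} therefore applies at some large time $s_0$, in both directions. With $b=b(s_0)$, it shows that $E(U,V^{b+\eps};s)$ and $E(V^b,U^\eps;s)$ tend to zero. Comparing suprema we get
\[
 b-\eps\le\liminf_{s\to\infty}b(s)\le\limsup_{s\to\infty}b(s)\le b+\eps .
\]
So $b(s)$ has a finite limit $\log\lambda$, and \eqref{close} completes the proof.
\end{proof}

\section{Tangent cones: Proof of Theorem \ref{thm:domain}}\label{sec:domain}

Let $w=0$, $\Omega=\{x_n>\varphi(x')\}$ and $\Gamma=\{x_n>\varphi_0(x')\}$. There is a subcritical circular cone $\Gamma'$ with vertex $0$ whose closure lies in $\Gamma\cup\{0\}$. For small $\kappa>0$ it is contained in $\{x_n>\varphi_0(x')+\kappa|x'|\}$. Replacing $\varphi$ by $\min\{\varphi,\varphi_0+\kappa|x'|\}$ does not change $\Omega$ near $0$. By Section \ref{ss:log} we may thus assume that $\Gamma'\subset\Omega$, so that Proposition \ref{prop:stable} is available.

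Let $U$ be a kernel function in $\Omega$. The domains $\Omega/\rho_U(s)$ converge to $\Gamma$ as $s\to-\infty$. By Lemma \ref{lem:compact} and Theorem \ref{thm:cone}, the functions $(T_{\rho_U(s)}U)^s$ converge to $K^\Gamma$, written in logarithmic time. This gives the convergence of the profile. It also gives $\rho_U(s+1)/\rho_U(s)\to e^\beta$, and hence $\|u(t)\|=t^{-\alpha+o(1)}$.

Let $V$ be a second kernel function in $\Omega$. Let $s_j\to-\infty$, and choose $b_j$ with $\rho_V(s_j+b_j)=\rho_U(s_j)$. As in the proof of Theorem \ref{thm:comparison}, the $b_j$ are bounded, and we may assume that $b_j\to b$. The two functions have the same limiting profile, so
\[
 E(U,V^{b_j};s_j)\to0,\qquad E(V^{b_j},U;s_j)\to0 .
\]
Fix $\eps>0$ and $s\in\R$. For large $j$, Proposition \ref{prop:stable} gives
\[
 E(U,V^{b_j+\eps};s)+E(V^{b_j},U^\eps;s)\le Ce^{-\nu(s-s_j)} .
\]
Letting $j\to\infty$ we obtain $U\le V^{b+\eps}$ and $V^b\le U^\eps$. Letting $\eps\to0$ we get $U=V^b$. The value of $b$ is unique because $\rho_V$ is unbounded.\qed

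\section{What happens at the remaining points?}\label{sec:open}

Theorem \ref{thm:comparison} holds at every boundary point of a Lipschitz domain, but we have not proved uniqueness at every such point. Two cases are left open.

If the tangent cone is not subcritical, $U$ may remain bounded at points near the boundary as $s\to\infty$, and the argument based on Lemma \ref{lem:growth} is not available. This case includes the cones in \cite[Section 8]{A}, whose vertex is never reached by the support.

If there is no tangent cone, the blow-up limits need not be self-similar. We then do not know that $v_t\ne0$ at their critical points, which is what Lemma \ref{lem:strong} uses.

Finally, the proof of Theorem \ref{thm:dipole} does not compute $\beta$, and we do not know its value even for the half-space.

\end{document}
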